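\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Conformal Zeros of Cosmological Instantons Have Least Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirklin, Turok and Wiseman replaced the singularity of a Hawking-Turok instanton by a zero of the conformal factor on a regular manifold. For a quadratic potential they found numerical evidence that, in the solution of least action, this zero is a noncontractible surface of least volume. We prove that the conformal zero of any instanton on which $V_{,\phi}<\sqrt{2\kappa/3}\,V$ is the unique hypersurface of least volume in its mod 2 homology class. No symmetry is assumed, the topology and the number of zeros are arbitrary, and the constant cannot be increased. For $V\propto\phi^p$ with any $p\ge2$, we prove that the $O(4)$ invariant families with one and with two zeros each have a member of least action, and that it satisfies the inequality. We also bound the action from below independently of the topology.
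\end{abstract}

\maketitle

\section{Introduction}

In the Euclidean approach to cosmology, the state of the early Universe is estimated from solutions of the Euclidean field equations. For a generic inflaton potential $V(\phi)$, the real $O(4)$ invariant solutions that lead to inflation have finite action but are singular \cite{ht,bl}.

Kirklin, Turok and Wiseman \cite{ktw} wrote the singular metric as a regular metric on $RP^4$ multiplied by a twisted conformal factor. The singularity then becomes a noncontractible $RP^3$ on which this factor vanishes. Their main conclusion was that, in the solution of least action, the conformal zero has the least volume its topology permits, as a brane of positive tension would. They reached the same conclusion for instantons with two singularities. In each case the evidence was a numerical comparison, for $V\propto\phi^2$, with one other surface in the same class. Later work examined the quadratic fluctuations about these solutions \cite{gt,glt}. To our knowledge the statement about volume has been neither proved nor extended.

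Here we show that least volume is a consequence of a single inequality on the potential,
\be
V_{,\phi}<\sqrt{2\kappa/3}\;V,\qquad \kappa=8\pi G. \label{slope}
\ee
If (\ref{slope}) holds at all field values which an instanton takes, then its conformal zero has strictly smaller volume than every other hypersurface in the same mod 2 homology class. The instanton need not have least action or any symmetry, and it may have any topology and any number of zeros. For positive $V$ it is enough that the slow roll parameter $(V_{,\phi}/V)^2/2\kappa$ be less than $1/3$. The statement becomes false if the constant in (\ref{slope}) is increased by any amount.

We then show that this result contains the conclusions of \cite{ktw} about volume. For $V\propto\phi^p$ with any real $p\ge2$, the action attains a minimum on each of the two $O(4)$ invariant families, and the minimising solution has $\phi>p\sqrt{3/2\kappa}$ everywhere. The minimum lies where the slow roll parameter is not small, so we work with the exact equations. Along the way we obtain a lower bound on the action which is independent of topology. For gently sloping potentials it excludes solutions resembling Vilenkin's necklaces \cite{vil} without the appeal to $O(4)$ symmetry made in \cite{ktw}.

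Our geometrical tools come from the study of static spacetimes, with the conformal factor in the role of the lapse. Miao \cite{miao} and Huang, Martin and Miao \cite{hmm} inserted the lapse into the second variation of area for closed hypersurfaces in static vacua. Galloway and Miao \cite{gm} showed that noncompact zero sets of the lapse minimise area in asymptotically flat three manifolds obeying the null energy condition. Borghini and Fogagnolo \cite{bf} proved that horizons minimise area in `substatic' manifolds with a suitable noncompact end, and (\ref{slope}) turns out to be the strict form of the substatic condition. The last two results use the behaviour at infinity, which is not available on an instanton.

\section{Review}

We set $\kappa=1$ and write
\be
y=\sqrt{2/3}\,\phi,\qquad n=e^{-y},\qquad U(n)=n^2V.
\ee
We take $V$ to be smooth and regard it as a function of $y$, so that (\ref{slope}) reads $V_{,y}<V$. In the conformal gauge of \cite{ktw} the Einstein frame metric is $ng_{\mu\nu}$, where $g_{\mu\nu}$ is the regular metric. Volumes and curvatures will refer to $g$. The action is $\cS=\int\sqrt g\,(U-\frac12nR)$, and its field equations may be arranged as
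\begin{gather}
R=2U_{,n},\qquad \nabla^2n=-\tfrac23n^2V_{,y},\label{fe1}\\
nR_{\mu\nu}-\nabla_\mu\nabla_\nu n+g_{\mu\nu}\nabla^2n=n^2(V-V_{,y})\,g_{\mu\nu}.\label{fe2}
\end{gather}
On a solution,
\be
\cS=-\int\sqrt g\;n^2(V-V_{,y}).\label{onshell}
\ee

By an {\it instanton} we mean a closed four manifold $M$ with a $C^2$ metric $g$ and a $C^2$ twisted field $n$, with the following properties. The zero set $\Sigma$ of $n$ is nonempty, and $\nabla n\ne0$ on it. Its complement $M-\Sigma$ is connected. With the sign of $n$ chosen positive there, $g$ and $n$ are smooth on $M-\Sigma$ and obey (\ref{fe1}) and (\ref{fe2}). We write $n_0=e^{-y_0}$ for the maximum of $n$, and $V_0=V(y_0)$.

With $O(4)$ symmetry the metric is $d\chi^2+m^2d\Omega_3^2$. Let a prime denote $d/d\chi$, and let $\Phi=-m^3n'$ be the flux of the scalar field. The equations become
\begin{gather}
(m^2)''=2-\tfrac23U_{,n}m^2,\qquad \Phi'=\tfrac23n^2V_{,y}m^3,\label{o1}\\
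n(m'^2-1)+mm'n'+\tfrac13Um^2=0,\label{o2}\\
m''n-m'n'=-\tfrac13n^2(V-V_{,y})\,m.\label{o3}
\end{gather}
There are two families, each labelled by $y_0$. In the first, $\chi=0$ is a regular pole, with $m=0$, $m'=1$ and $n'=0$. In the second, $\chi=0$ is a surface of reflection symmetry, with $m'=n'=0$.

We should check that these solutions are instantons in our sense. Suppose that $V$ and $V_{,y}$ are positive for $y\ge y_0$. Suppose also that, as $n\to0$, $U$ tends to zero and $U_{,n}$ tends to a finite limit through nonnegative values. All positive powers of $\phi$ qualify. Let $(0,\chi_m)$ be the maximal interval on which the solution exists with $m,n>0$. There $\Phi$ increases and $n$ decreases. The Einstein frame radius $b=m\sqrt n$ obeys $b_{,\sigma\sigma}=-\frac13b(\phi_{,\sigma}^2+V)\le-\frac13V_0b$, so the Einstein frame length $\int d\sigma=\int\sqrt n\,d\chi$ is finite.

If $\chi_m$ were infinite, $n$ would therefore tend to zero. Then (\ref{o1}) would give $m\le C\chi$ at large $\chi$, whence $n=\int_\chi^\infty\Phi m^{-3}d\chi\ge C'\chi^{-2}$ and the length would diverge. So $\chi_m$ is finite, and the linear equation for $m^2$ shows that $m^2$ is $C^2$ up to $\chi_m$. It cannot vanish there, since $n'=-\Phi/m^3$ would not be integrable. Hence $m$ has a limit $m_0>0$, and by maximality $n(\chi_m)=0$. At this point $n'<0$, equation (\ref{o2}) gives $m'=0$, and (\ref{o1}) gives $n''=0$. Thus $m$ has an even and $n$ an odd $C^2$ extension. Identifying antipodal points on each boundary three sphere gives an instanton. It is an $RP^4$ in the first family, and a cylinder with two cross-caps in the second.

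\section{The Volume of the Conformal Zero}
\label{sec:vol}

We now drop all symmetry and prove the following.

{\it Consider an instanton with $V_{,y}<V$ for all $y\ge y_0$, and let $\Sigma'$ be any union of components of $\Sigma$. Every closed hypersurface other than $\Sigma'$ which is homologous to $\Sigma'$ mod 2 has strictly greater volume than $\Sigma'$.}

We first produce a minimiser. Cut $M$ along $\Sigma'$ and glue two copies crosswise to form a double cover. A hypersurface homologous to $\Sigma'$ lifts to the jump set of a function $\epsilon=\pm1$ which is odd under exchange of the sheets. Its volume is a quarter of the total variation of $\epsilon$. We admit all such $\epsilon$ of bounded variation, so the competitors need not be smooth. By compactness and lower semicontinuity for functions of bounded variation, the least total variation is attained.

Take any minimiser, and let $N$ be the part of its jump set in $M-\Sigma$. The cover is trivial over $M-\Sigma$. So $N$ is the boundary there of the region $\epsilon=1$ on one sheet, and this region has least perimeter under compactly supported changes. In a smooth Riemannian manifold of dimension at most seven, such a boundary is a smooth, properly embedded hypersurface \cite{simon}. It has a unit normal $e^\mu$ and zero mean curvature, and its second variation is nonnegative:
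\be
\int_N\left[(Df)^2-(R_{ee}+K_{ij}K^{ij})f^2\right]\ge0\label{stab}
\ee
for every Lipschitz function $f$ of compact support. Here $D$ is the derivative along $N$, $K_{ij}$ is the second fundamental form, and $R_{ee}=R_{\mu\nu}e^\mu e^\nu$.

Since the mean curvature vanishes, $D^2n=\nabla^2n-e^\mu e^\nu\nabla_\mu\nabla_\nu n$. The normal component of (\ref{fe2}) is therefore
\be
D^2n+R_{ee}\,n=n^2(V-V_{,y}).\label{jac}
\ee
This suggests deforming $N$ by the conformal factor itself. For $\delta>0$ take $f=\max(n-\delta,0)$, which has compact support in $N$. Then $\int(Df)^2=\int Df\cdot Dn=-\int fD^2n$, and (\ref{stab}) and (\ref{jac}) give
\be
\int_Nf\,n^2(V-V_{,y})\le\delta\int_NR_{ee}\,f.
\ee
The Ricci tensor is bounded and $N$ has finite volume, so the right side tends to zero with $\delta$. Hence
\be
\int_Nn^3(V-V_{,y})\le0.
\ee
The integrand is positive, so $N$ is empty. Because $M-\Sigma$ is connected, $\epsilon$ is constant on each sheet, and its jump set is exactly $\Sigma'$. This holds for every minimiser, which proves the statement.

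On $RP^4$ the competitors include every noncontractible embedded $RP^3$. Indeed $H_3(RP^4;Z_2)=Z_2$, and an $RP^3$ in the trivial class is two sided. Being orientable, it then contains no orientation reversing loop of $RP^4$, so it lifts to $S^4$ and can be contracted.

The constant in (\ref{slope}) is optimal. Equality holds for Garriga's potential $V\propto e^y$ \cite{gar}. The metric is then the round one on $RP^4$, in which all totally geodesic $RP^3$'s have the same volume, so uniqueness is lost.

To go beyond equality, take $U=n-\lambda n^3$ with $0<\lambda<\frac13$, and consider the $RP^4$ instanton with $n_0=1$. On it $V_{,y}/V\le(1+\lambda)/(1-\lambda)$, which is as close to $1$ as we please. From (\ref{o1}),
\be
(m^2-m^2m'^2)'=\tfrac16U_{,n}(m^4)'.
\ee
Integrate by parts from the pole to the zero. Since $U_{,n}$ increases to $1$ along the solution, we find $m_0^2<m_0^4/6$. At the zero (\ref{o1}) now gives $mm''=1-m_0^2/3<-1$, so that $R_{ee}=-3m''/m>3/m_0^2$. Normal deformations of the totally geodesic $RP^3$ are odd functions on $S^3$, and the lowest odd harmonic has eigenvalue $3/m_0^2$. It makes the second variation negative. The conformal zero of this instanton is not even a local minimum of volume.

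\section{Necklaces}
\label{sec:bound}

Vilenkin \cite{vil} observed that singular instantons can be strung together into configurations of arbitrarily negative action. The next bound shows that this cannot happen for solutions which stay on a gently sloping part of the potential, above a fixed height.

{\it If $V>0$ and $0\le V_{,y}\le\alpha V$ for $y\ge y_0$, with $\alpha<1$, then an instanton of any topology, with any number of zeros, has}
\be
0>\cS\ge-\frac{24\pi^2}{(1-\alpha)^2\,V_0}.\label{bound}
\ee

As $\alpha\to0$ the right side becomes the action of the round four sphere. The upper bound is immediate from (\ref{onshell}). For the lower bound we use volume comparison in the optical metric $\tilde g=g/n^2$, following the method of \cite{wy,bf}. This metric is complete on $M-\Sigma$ because $n$ vanishes linearly. With $u=\ln n$, the conformal transformation law and (\ref{fe1}), (\ref{fe2}) give
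\be
\tilde R_{\mu\nu}=3\tilde\nabla_\mu\tilde\nabla_\nu u-3u_{,\mu}u_{,\nu}+n^3(V-V_{,y})\,\tilde g_{\mu\nu}.
\ee
Take geodesic polar coordinates for $\tilde g$ about a point where $n=n_0$. Up to the cut locus they cover all of $M-\Sigma$ except a set of measure zero. Write the volume element of $\tilde g$ as $J\,dr\,d\Omega_3$. The Raychaudhuri equation says that $\theta=(\ln J)_{,r}$ obeys $\theta_{,r}\le-\theta^2/3-\tilde R_{rr}$. In terms of $\rho=nJ^{1/3}$ and $d\eta=n^2dr$, the derivatives of $u$ cancel, leaving
\be
\rho_{,\eta\eta}\le-\frac{V-V_{,y}}{3n}\,\rho\le-\omega^2\rho,\qquad \omega^2=\frac{(1-\alpha)V_0}{3n_0}.
\ee
Initially $\rho=0$ and $\rho_{,\eta}=1/n_0$. By Sturm comparison, $\eta\le\pi/\omega$ and $\rho\le\sin(\omega\eta)/(n_0\omega)$. Moreover $n(V-V_{,y})\le nV\le n_0V_0$. Therefore
\be
-\cS=\int n(V-V_{,y})\,\rho^3\,d\eta\,d\Omega_3\le 2\pi^2n_0V_0\,\frac{4}{3n_0^3\omega^4},
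\ee
which is (\ref{bound}).

\section{Stationary Points of the Action}
\label{sec:stat}

From now on $V\propto y^p$, with $p\ge2$ and $y_0>0$. Section \ref{sec:vol} applies when $y_0>p$. The next three sections establish the following.

{\it On each of the two $O(4)$ invariant families the action attains its minimum, and every minimiser has $y_0>p$. Its conformal zero is therefore the unique hypersurface of least volume in its mod 2 homology class.}

By (\ref{onshell}) the action is negative for $y_0\ge p$, and by (\ref{bound}) it tends to zero as $y_0\to\infty$. It is thus enough to find $d_0>0$ such that $\cS>0$ for $y_0\le p-d_0$, while $\cS$ has no stationary point in $p-d_0\le y_0\le p$.

We use $y$ as the coordinate, with a dot for $d/dy$. We write $\delta$ for $\partial/\partial y_0$ at fixed $y$. Near $\chi=0$ the functions $m^2$ and $n$ are analytic in $\chi^2$ and $y_0$, and hence in $y$ and $y_0$. Near the zero we may take $n$ as the independent variable in (\ref{o1}). The equations are then continuous in $n$ and smooth in $m,m',n'$, so the solution depends smoothly on $y_0$ up to and including $n=0$. This justifies the variations below.

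Let $\Phi_\infty$ be the flux at the zero, and define
\be
F=\frac{\Phi}{\Phi_\infty},\qquad
E=\frac{\dot\Phi}{\Phi}=\frac{2n^3V_{,y}}{3n'^2},\qquad a=\delta\ln E.\label{Edef}
\ee
As $F$ rises from $0$ to $1$, it defines a probability distribution for $y$, with mean
\be
\bar y=y_0+D,\qquad D=\int_{y_0}^\infty(1-F)\,dy.
\ee
By (\ref{onshell}) and (\ref{o1}), the action of the region $0<\chi<\chi_m$ is
\be
\cS=-\frac{3\pi^2}{p}\,\Phi_\infty(\bar y-p).\label{mean}
\ee
For two zeros the total action is twice this.

After an integration by parts, which produces no boundary term, the reduced Lagrangian is $2\pi^2[Um^3-3(mnm'^2+m^2m'n'+mn)]$. Its Hamiltonian vanishes by (\ref{o2}), both momenta vanish at $\chi=0$, and $n$ is fixed at the far end. The variation along the family therefore comes from the momentum conjugate to $m$ at the zero (compare \cite{bccs}):
\be
\delta\cS=6\pi^2\Phi_\infty\,\delta\ln m_0.
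\ee
At a stationary point $\delta m_0=0$, and so (\ref{Edef}) gives $\delta\ln\Phi_\infty=-\frac12a_\infty$, where $a_\infty$ is the value of $a$ at the zero. Also $\delta\bar y=-\int\delta F\,dy$ and $\ln F=-\int_y^\infty E\,d\tilde y$. Varying (\ref{mean}), we conclude that a stationary point must satisfy
\be
\int_{y_0}^\infty dy\,F(y)\int_y^\infty d\tilde y\,Ea=\tfrac12a_\infty(\bar y-p).\label{stat}
\ee

To estimate the two sides we need an equation for $E$. Put $\zeta=d\ln(nm^2)/dy$. Since $E=\frac23V_{,y}(nm^2)^3/\Phi^2$,
\be
\dot E/E=(p-1)/y+3\zeta-2E.\label{Eeq}
\ee
Substituting $\dot m/m=(1+\zeta)/2$, $y'=\Phi/(nm^3)$ and $y'^2=2nV_{,y}/(3E)$ in (\ref{o3}) gives
\be
\dot\zeta=\zeta^2-1-E\,(y/p+\zeta).\label{zeq}
\ee
In what follows $y_0=p-d$ with $d\ge0$, and $y_1=\max(y_0,p-1)$. For any function $f$ we write $f_-=\max(-f,0)$. Integrals without limits run over $y_0<y<\infty$.

\section{The Least Action Instanton on $RP^4$}
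\label{sec:rp4}

At a regular pole $\Phi\propto\chi^4$, so $s=\sqrt F$ is analytic in $y$, with a simple zero at $y_0$. In terms of $s$ and $q=E/2-\zeta$ we have $E=2\dot s/s$, and (\ref{Eeq}), (\ref{zeq}) become
\begin{gather}
\ddot s=-\beta\dot s,\qquad \beta=3q-(p-1)/y,\label{seq}\\
\dot q=1-q^2+\tfrac12E\Gamma,\qquad \Gamma=c-3q,\qquad c=(p-1)/y+2y/p.\label{qeq}
\end{gather}
By (\ref{seq}), $q$ is analytic at $y_0$, and then (\ref{qeq}) requires $\Gamma(y_0)=0$. We may also write (\ref{qeq}) as
\begin{gather}
\dot\Gamma=\Pi-\left(\tfrac32E+q+\tfrac13c\right)\Gamma,\label{Geq}\\
3\Pi=3\dot c+c^2-9=\frac{4-3p}{p^2}+\left(\frac{y^2}{p^2}-1\right)\left[4-\frac{(p-1)(p-4)}{y^2}\right].\label{Pi}
\end{gather}

We begin with a lower bound on $\beta$. By (\ref{qeq}), $q$ cannot fall through a level $q_1\in(0,1]$ while $c\ge3q_1$. The minimum of $c$ is $2\sqrt{2(p-1)/p}$, which lies in $[2,3)$. It occurs at $y_m=\sqrt{p(p-1)/2}\le p-1$, and $c$ increases thereafter. Hence
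\be
q\ge c(y_m)/3\ge2/3
\ee
everywhere, and $\Gamma\le0$ at $\max(y_0,y_m)$. The square bracket in (\ref{Pi}) is positive for $y\ge y_m$, so $\Pi<0$ on $[y_m,p]$. Equation (\ref{Geq}) then keeps $\Gamma\le0$ up to $y=p$, after which $q$ cannot fall below $c(p)/3$. Thus
\be
\Gamma\le0\quad(y_1\le y\le p),\qquad q\ge1-\frac1{3p}\ge\frac56\quad(y\ge p).\label{low}
\ee
Since $\beta=2y/p-\Gamma$, these give $\beta\ge\min(2y/p,2)$ for $y\ge y_1$. In particular $\beta(y_1+t)\ge\min(1+t,2)$ for $t\ge0$.

Define $\mu=\dot s/(1-s)$. By (\ref{seq}),
\be
\frac1{\mu(y)}=\int_y^\infty d\tilde y\,\exp\left(-\int_y^{\tilde y}\beta\right).\label{mu}
\ee
For $y\ge y_1$ the right side is at most $\int_0^1e^{-t}dt+\frac12e^{-3/2}<\frac34$. The lower bound on $\beta$ is nondecreasing, so it is also a lower bound on $\mu$. We obtain
\be
\mu(y_1+t)\ge\tfrac43,\qquad \mu(y_1+t)\ge\min(1+t,2).\label{mulow}
\ee
Consequently $1-s(y_1+t)$ is at most $e^{-4t/3}$ for $t\le1$, and at most $e^{-3/2-2(t-1)}$ for $t\ge1$. It follows that
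\be
\bar y-y_1\le\int_{y_1}^\infty(1-s^2)\,dy\le\int_0^1\left(2e^{-4t/3}-e^{-8t/3}\right)dt+e^{-3/2}<0.98.\label{Dbound}
\ee
If $d\ge1$ then $\bar y<p$, and the action (\ref{mean}) is positive.

It remains to exclude a stationary point with $0\le d\le1$. Here $y_1=y_0$, and (\ref{Dbound}) says that $D<1$. For $t=y-p>0$ we have
\be
\Gamma\le c(y)-c(p)\le t,\qquad \tfrac12E\le\frac2{e^{2t}-1}.\label{up}
\ee
The second inequality holds because $\beta\ge2$ beyond $p$, so that $s\ge\dot s\,(e^{2t}-1)/2$. Together with (\ref{low}) these give $\frac12E\Gamma<1$ everywhere. As $q(y_0)<1$, equation (\ref{qeq}) keeps $q\le\sqrt2$, and by (\ref{mu})
\be
\tfrac43\le\mu\le3\sqrt2.\label{mutwo}
\ee

Now vary $y_0$. The function $A=as=s\,\delta\dot s/\dot s-\delta s$ is analytic at $y_0$, where it equals $\dot s>0$. While $A$ is positive put $X=\delta q/a$, which vanishes at $y_0$. Varying $\dot E/E=-\beta-E/2$ and (\ref{qeq}), we find
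\be
\dot A=-3XA,\qquad \dot X=3X^2-(2q+E)X+\tfrac12E\Gamma.\label{ric}
\ee
At $X=\frac13$ the second equation reads $\dot X=\frac13(1-2q)+\frac12E(\Gamma-\frac23)$. This is negative for $y\le p$. For $y>p$ it is negative by (\ref{low}), (\ref{up}) and the elementary inequality $e^{2t}>9t-5$, which bound the first term by $-\frac29$ and the second strictly by $\frac29$. So $X<\frac13$, and $A$ stays positive at all finite $y$.

Next we limit the amount by which $A$ can grow. From (\ref{ric}) and (\ref{Geq}), almost everywhere,
\be
\frac{d}{dy}(sX_-)\le-(2qs+\dot s)X_-+\dot s\,\Gamma_-,\qquad
\frac{d}{dy}(s\Gamma_-)\le\Pi_--2\dot s\,\Gamma_-.
\ee
Here $2qs+\dot s\ge\frac43s+\frac43(1-s)=\frac43$. Integrating both inequalities from $y_0$ gives
\be
A\ge e^{-L}a_\infty,\qquad L\equiv3\int X_-\,dy\le\frac98\int\Pi_-\,dy.\label{Alow}
\ee

The last integral is estimated from (\ref{Pi}), whose first term is at least $-\frac9{16}$. On $[p-1,p]$ the square bracket is at most $6$ and $1-y^2/p^2\le p-y$, so $\Pi_-\le\frac3{16}+2(p-y)$. For $y\ge p$ the square bracket is at least $3$, so $p\,\Pi\ge2(y-p)-(1-\frac4{3p})$. This range contributes at most $(1-\frac4{3p})^2/(4p)\le\frac1{36}$. Altogether, for $0\le d\le1$,
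\be
L\le\frac98\left(\frac1{36}+\frac{3d}{16}+d^2\right)\le\frac1{32}+d+\frac{d^2}2.\label{Lbound}
\ee

Suppose now that (\ref{stat}) holds. Its left side is positive, so $a_\infty>0$. Inserting $Ea\,dy=2A\,ds/s^2$ and (\ref{Alow}), we obtain
\be
D-d=\bar y-p\ge e^{-L}\,T,\qquad T=\int4s(1-s)\,dy.\label{DT}
\ee
With $s$ as the variable of integration, $T=\int_0^14s\,ds/\mu$ and $D=\int_0^1(1+s)\,ds/\mu$. Treating the positive and negative parts of the integrand separately with (\ref{mutwo}),
\be
T-1.04\,D=\int_0^1\frac{2.96\,s-1.04}{\mu}\,ds\ge\frac1{5.92}\left(\frac{1.92^2}{3\sqrt2}-\frac34\,(1.04)^2\right)>0.
\ee
Since $1.04>e^{1/32}$ and $D<1$, equations (\ref{Lbound}) and (\ref{DT}) yield
\be
D-d>De^{-d-d^2/2}\ge D(1-d)\ge D-d.
\ee
This contradiction completes the proof for $RP^4$, with $d_0=1$.

\section{Instantons with Two Zeros}

At a surface of reflection symmetry $\Phi\propto\chi$, so the variable with a simple zero is now $s=F^2$. With $q=-\zeta$ we have $E=\dot s/(2s)$. Equations (\ref{seq}) and (\ref{mu}) are unchanged, while
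\begin{gather}
\dot q=1-q^2+E\Gamma,\qquad \Gamma=y/p-q,\qquad \Gamma(y_0)=0,\label{q2}\\
\dot\Gamma=\Pi-(E+q+y/p)\Gamma,\qquad \Pi=(y^2-y_b^2)/p^2.\label{G2}
\end{gather}
Here $y_b=\sqrt{p(p-1)}$ lies between $p-1$ and $p-\frac12$.

Let $y_2=\max(y_0,y_b)$. By (\ref{G2}), $\Gamma\le0$ up to $y_2$. By (\ref{q2}), $q\ge y_2/p\ge1/\sqrt2$ thereafter. Hence $\beta>0$ on $[y_1,y_2]$, and $\beta\ge2y_b/p\ge\sqrt2$ beyond $y_2$. For $y\ge y_1$ we then have $1/\mu\le\frac12+\frac1{\sqrt2}<\frac54$, so that
\be
\bar y-y_1\le\int_{y_1}^\infty(1-\sqrt s)\,dy\le\frac54\int_0^1\frac{ds}{1+\sqrt s}=\frac52(1-\ln2)<\frac45.
\ee
The action is therefore positive if $d\ge\frac45$. We may assume $d\le\frac45$, in which case $q\ge y_0/p\ge\frac35$ everywhere.

Defining $A=as$ and $X=\delta q/a$ as before, we find
\be
\dot A=-3XA,\qquad \dot X=3X^2+(E-2q)X+E\Gamma,\label{ric2}
\ee
with $X=O(s)$ at $y_0$. To see that $A$ stays positive, put $k=1/\sqrt8$ and $W=(X-ks)/\sqrt s$. Then $W(y_0)=0$ and
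\be
\dot W=(3X+3ks-2q)\,W+\frac{E(\Gamma-ks)-ks(2q-3ks)}{\sqrt s}.\label{W}
\ee
The last term is negative for $y\le y_2$, since there $\Gamma\le0$ and $2q>3k$. For $y>y_2$ set $z=1-e^{-\sqrt2(y-y_2)}$. The bound $\beta\ge\sqrt2$ gives $s\ge z$ and $E\le(1-z)/(\sqrt2\,z)$, while
\be
\Gamma\le\frac{y-y_2}2=-k\ln(1-z)\le kz+\frac{kz^2}{2(1-z)}.
\ee
Therefore $E(\Gamma-ks)\le z/8\le s/8$, whereas $ks(2q-3ks)>ks(\sqrt2-3k)=s/8$. The last term of (\ref{W}) is again negative. It follows that $X<ks$, and $A$ is positive at all finite $y$.

For the growth of $A$, equations (\ref{ric2}) and (\ref{G2}) give
\be
\frac{d}{dy}\frac{X_-}{\sqrt s}\le\frac{E\Gamma_--2qX_-}{\sqrt s},\qquad
\frac{d}{dy}\frac{\Gamma_-}{\sqrt s}\le\frac{\Pi_--2E\Gamma_-}{\sqrt s}.
\ee
The function $\Pi_-$ vanishes unless $y<y_b$, which requires $y-y_0<0.3$. In that range $\Pi_-\le0.3$, and $s\ge(y-y_0)/2$ because $\mu>\frac45$. Integrating, we get $A\ge e^{-L}a_\infty$ with
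\be
L=3\int X_-\,dy\le\frac54\int\frac{\Pi_-}{\sqrt s}\,dy\le\frac54\,(0.3)\,2\sqrt{0.6}<\ln2.
\ee

If (\ref{stat}) held, then $a_\infty>0$ as before, and with $Ea\,dy=A\,ds/(2s^2)$ we would have
\be
D-d\ge e^{-L}\int\frac{1-s}{\sqrt s}\,dy\ge2e^{-L}\int(1-\sqrt s)\,dy>D.
\ee
This is impossible, which proves the statement of Section \ref{sec:stat} for the second family, with $d_0=\frac45$. By Section \ref{sec:vol}, each of the two $RP^3$'s in the least action solution is the unique minimiser in its own class, and so is their union. In particular the union is smaller than the connected three-cycle with which it was compared in \cite{ktw}.

\section{Conclusion}

The conformal zero of an instanton is the unique surface of least volume in its mod 2 homology class whenever the potential is less steep than Garriga's exponential over the range of the field. This requires neither symmetry nor least action, and it can fail for potentials that are arbitrarily little steeper. For $V\propto\phi^p$ with $p\ge2$ it applies to every instanton on which $\phi>p\sqrt{3/2\kappa}$. We have shown that these include the least action solutions of \cite{ktw}, with one zero or two, and hence all members of the same families which start higher on the potential.

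Two questions remain open. We have minimised the action only within each $O(4)$ invariant family, and (\ref{bound}) does not say which instanton has least action when all topologies compete. Also, our result concerns deformations of a surface in a fixed geometry. It does not replace the analysis of negative modes of the gravitational action in \cite{gt,glt}, and it would be interesting to know whether the two kinds of stability are directly related.

\end{document}
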